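\documentclass[onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newenvironment{lemma}[1]{\par\medskip\textit{Lemma #1:}\ }{\par\medskip}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hT}{\hat T}
\newcommand{\UB}{{\rm UB}_{\rm low}}
\newcommand{\UBc}{{\rm UB}_{\rm coh}}
\newcommand{\Ul}{U_{\rm low}}
\newcommand{\Cc}{C_{\rm coh}}
\newcommand{\Ex}{\mathcal E}
\newcommand{\Hk}{\mathsf H}

\begin{document}
\title{Matching bounds on the capacity of OFDM underspread fading channels at every SNR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bergel and Benedetto bounded the capacity $C$ of the noncoherent Gaussian OFDM fading channel, under a peak or a fourth-moment constraint, in terms of the signal-to-noise ratio (SNR) and an effective coherence time. Their bounds stay apart however long that time is: by a factor of up to the permitted kurtosis $\alpha$ at low SNR, and by $1.21$ nats at high SNR under the peak constraint. We close both gaps. We give an upper bound $U$ and prove
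\[
\bigl(1-8(L/T)^{2/5}\bigr)U\le C\le U,
\]
where $L$ is the number of taps and $T$ is the effective coherence time evaluated at $\alpha$ times the SNR. This holds for every SNR, kurtosis, number of subcarriers, Rice factor and Doppler spectrum.

The order $(L/T)^{2/5}$ is optimal, both for $U$ and for any other formula based on the effective coherence time and the number of taps. With a variational definition of $T$, the bounds extend to channels whose taps have unrelated Doppler spectra.
\end{abstract}

\section{Introduction}
A receiver without side information must learn a fading channel from the signal that carries the data. The resulting noncoherent capacity has no known closed form. For underspread channels, whose delay spread is much shorter than their coherence time, one may still ask for a formula that is accurate at every signal-to-noise ratio (SNR).

The two ends of the SNR axis have been studied in depth. At low SNR, M\'edard and Gallager \cite{MG} treated fourth-moment constraints. Under peak constraints, Sethuraman and Hajek \cite{SH} found the capacity per unit energy, Sethuraman et al.\ \cite{SWHL} found the low SNR asymptote, and Durisi et al.\ \cite{DSBS} bounded the capacity of doubly selective channels. At high SNR, Lapidoth \cite{Lap} related the growth of the capacity to the noisy prediction error of the fading.

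Bergel and Benedetto \cite{BB} connected these regimes for orthogonal frequency division multiplexing (OFDM) with $N$ subcarriers and $L$ taps. They expressed upper and lower bounds through an SNR-dependent \emph{effective coherence time} $\hT_{\rm c}$. Three gaps remain in their results.
\begin{enumerate}
\item Under a fourth-moment constraint with kurtosis $\alpha$, the bounds differ in the transition region by a factor that is typically $2-1/\alpha$ and can approach $\alpha$.
\item Under the peak constraint, they differ at high SNR by at least $1.21$ nats.
\item The lower bounds need $\hT_{\rm c}\gg N$, whereas $\hT_{\rm c}$ falls to $N$ as the SNR grows.
\end{enumerate}

We give bounds whose relative gap is at most $8(L/T)^{2/5}$, where $T$ is the effective coherence time at $\alpha$ times the SNR. Since $T\ge N$, either of the conditions $T\gg N$ and $N\gg L$ suffices to determine the capacity to first order. We also prove that this order of accuracy is the best that the effective coherence time allows.

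Sections \ref{s:not} and \ref{s:model} fix the notation and the model. The theorems are stated in Section \ref{s:main} and discussed in Section \ref{s:disc}. For $j=1,2,3$, the information-theoretic part of Theorem $j$ is Lemma $j$.a in Section \ref{s:cap}, and the cost of learning the channel is bounded in Lemma $j$.b in Section \ref{s:est}. Section \ref{s:concl} concludes.

\section{Notation}\label{s:not}
Logarithms are natural, $\dagger$ is the conjugate transpose, and matrix inequalities refer to the positive semidefinite order. We write $D(Y\|W)$ for the relative entropy between the laws of $Y$ and $W$. Put
\[
\phi(v)=v-\log(1+v),\qquad \ld A=\log\det(I+A)\quad(A\ge0).
\]
We use the following standard facts. The function $\ld$ is increasing, concave and $1$-Lipschitz in the trace norm $\|\cdot\|_1$, and $\ld(MM^\dagger)=\ld(M^\dagger M)$. If $A$ has diagonal blocks $A_j$, then $\ld A\le\sum_j\ld A_j$ (Fischer's inequality). The function $\tr\phi(A)=\tr A-\ld A$ is nonnegative and increasing.

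For an integrable $R\ge0$ on $[0,1)$, let
\[
F_R(v)=\int_0^1\log(1+vR(\nu))\,d\nu ,
\]
and let $\mathcal T(R)$ be the $n\times n$ matrix with entries $\int R(\nu)e^{2\pi\ii\nu(k-k')}d\nu$. If $\Sigma$ is the $n\times n$ covariance of a stationary process and $R$ is the density of the absolutely continuous part of its spectrum, then $\Sigma\ge\mathcal T(R)$, and Szeg\H{o}'s theorem \cite{GS} gives $n^{-1}\ld(v\Sigma)\to F_R(v)$.

\section{System model}\label{s:model}
\subsection{Channel model}
In OFDM symbol $k=1,\dots,n$ and frequency bin $m\in\mathbb Z_N$, the output is
\[
y_{k,m}=H_{k,m}x_{k,m}+w_{k,m},\qquad H_{k,m}=\sum_{l=0}^{L-1}h_{k,l}e^{2\pi\ii lm/N},\qquad 1\le L\le N.
\]
The noise is i.i.d.\ $\mathcal{CN}(0,1)$. We write $X,Y,H,W$ for the whole arrays and $X_k,Y_k,H_k$ for symbol $k$. The input, the fading and the noise are independent.

\begin{assumption}
The taps $h_{\cdot,l}$ are independent, stationary, ergodic, proper complex Gaussian processes whose variances sum to $1$.
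\end{assumption}
\begin{assumption}\label{a:mean}
At most one tap has a nonzero mean. The squared modulus of this mean is $\kappa\ge0$, and $G=1+\kappa=E|H_{k,m}|^2$.
\end{assumption}

Let $\Sigma_l$ be the covariance of tap $l$, and let $S_l$ be the density of the absolutely continuous part of its Doppler spectrum. Let $S_l^\downarrow$ be the nonincreasing rearrangement of $S_l$ on $[0,1)$, and put
\[
S=\sum_lS_l,\qquad S^*=\sum_lS_l^\downarrow .
\]
To keep the coherence time finite we take $\int S>0$.\footnote{If $S=0$ almost everywhere, then $T=\infty$ and $\Ul=Gp$ below. The lower bounds are then proved with any finite number in place of $T$, and give $C=U$.}

The spectra are \emph{similarly ordered} if $(S_l(\nu)-S_l(\nu'))(S_{l'}(\nu)-S_{l'}(\nu'))\ge0$ for all $l,l',\nu,\nu'$. The channels of \cite{BB} are \emph{delay separable}, meaning that the $\Sigma_l$ are proportional, so they have this property. So do first-order autoregressive taps with different positive forgetting factors.

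Let $\Gamma$ be the covariance of $H$. The information that the output carries about the channel for a given input is
\[
\Lambda(X)=\ld\bigl(\diag(X)\Gamma\diag(X)^\dagger\bigr)=\ld\bigl(\Gamma^{1/2}\diag(|x_{k,m}|^2)\Gamma^{1/2}\bigr).
\]
It is increasing and concave in the powers $|x_{k,m}|^2$.

\subsection{Power constraints}
Let $P_k=\|X_k\|^2$, and let $p>0$ be the SNR. The \emph{peak constraint} is $P_k\le Np$ for every $k$. The \emph{quadratic constraint}, with $\alpha\ge1$, is
\begin{equation}\label{e:qd}
EP_k\le Np,\qquad EP_k^2\le\alpha N^2p^2\qquad\text{for every }k.
\end{equation}
Under the peak constraint we set $\alpha=1$, so that \eqref{e:qd} always holds. An input is \emph{admissible} if it satisfies the constraint in force. Throughout, $q=\alpha Np$.

With suprema over admissible inputs, the noncoherent and coherent capacities are
\[
C=\lim_{n\to\infty}\sup_X\frac{I(X;Y)}{nN},\qquad \Cc=\sup_{X_1}\frac{I(X_1;Y_1|H_1)}{N}.
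\]
Mutual information is superadditive over independent input blocks, so the limit equals the supremum over $n$.

\section{Main results}\label{s:main}
\begin{definition}\label{d:T}
For $R\ge0$ with $0<\int R\le1$, let
\[
\hT_R(\rho)=N\coth\frac{F_R(N\rho)}2-\frac2\rho .
\]
The \emph{effective coherence time} at SNR $\rho$ is $\hT_{\rm c}(\rho)=\hT_S(\rho)$.
\end{definition}

This agrees with the definition in \cite{BB}; see Section \ref{s:eff}. Jensen's inequality gives $F_R(v)\le\log(1+v)$, and hence $\hT_R\ge N$. For $t\ge N$ define the strictly increasing function
\[
\UB(t)=Gp-\frac1{\alpha N}\log\left(1+\frac{\alpha Np}{1+\frac{\alpha p}{2}(t-N)}\right).
\]
Substitution gives
\begin{equation}\label{e:subst}
\UB\bigl(\hT_R(\alpha p)\bigr)=p\bigl(G-F_R(q)/q\bigr).
\end{equation}

\begin{theorem}\label{t:up}
Let the Doppler spectra be similarly ordered, and let $T=\hT_{\rm c}(\alpha p)$ and $\Ul=\UB(T)$. Under either constraint,
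\[
C\le U:=\min\{\Ul,\Cc\}.
\]
\end{theorem}
\textit{Proof:} See Lemmas 1.a and 1.b.

\begin{theorem}\label{t:low}
In the setting of Theorem \ref{t:up}, let $\Delta=L/T$. For all $p,\alpha,N,L$ and $\kappa$,
\begin{equation}\label{e:main}
C\ge\bigl(1-8\Delta^{2/5}\bigr)U .
\end{equation}
In addition,
\begin{align}
C&\ge \Ul-\alpha NG^2p^2,\label{e:tone}\\
C&\ge \Cc-\Delta\log(1+p/\Delta).\label{e:wide}
\end{align}
\end{theorem}
\textit{Proof:} See Lemmas 2.a and 2.b, which are combined in Section \ref{s:lower}.

The next theorem shows that the order of the error in \eqref{e:main} cannot be improved.

\begin{theorem}\label{t:sharp}
There are sequences of SNRs and of delay separable channels, with $L=2$, $\kappa=0$ and $\Delta\to0$, that have the following properties.
\begin{itemize}
\item[(a)] Under the peak constraint, one sequence satisfies $C\le(1-c\Delta^{2/5})U$ with an absolute constant $c>0$.
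\item[(b)] Under either constraint and for each fixed $\alpha$, one sequence has $N\to\infty$, $T/N\to\infty$ and vanishing Doppler spread, and satisfies
\[
C\le\bigl(1-c_\alpha\Delta^{2/5}\log^{-2}(1/\Delta)\bigr)U,\qquad c_\alpha>0.
\]
\end{itemize}
In both cases, redistributing the power between the two taps, which changes neither $\hT_{\rm c}(\cdot)$ nor $U$, gives channels with $C\ge(1-O(\Delta^{1/2}))U$.
\end{theorem}
\textit{Proof:} See Lemmas 3.a and 3.b, which are combined in Section \ref{s:sharp}.

By part (a), no function of $p,\alpha,N,L,\kappa$ and $\hT_{\rm c}(\cdot)$ approximates the capacity with uniform relative error $o(\Delta^{2/5})$. By part (b), the exponent remains optimal in the regime $T\gg N\gg L$ considered in \cite{BB}.

Finally, the ordering hypothesis can be dropped. Put $J(X)=G\sum_kP_k-\Lambda(X)$.

\begin{theorem}\label{t:gen}
For arbitrary Doppler spectra, there is a unique $T\ge N$ with
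\begin{equation}\label{e:var}
\UB(T)=\sup_n\ \sup_{X\ {\rm admissible}}\frac{EJ(X)}{nN}.
\end{equation}
The conclusions of Theorems \ref{t:up} and \ref{t:low} hold with this $T$, and
\begin{equation}\label{e:sand}
\hT_S(\alpha p)\le T\le\hT_{S^*}(\alpha p).
\end{equation}
\end{theorem}
\textit{Proof:} The proofs of Theorems \ref{t:up} and \ref{t:low} are given in this generality.

\section{Discussion}\label{s:disc}
\subsection{Effective coherence time}\label{s:eff}
Suppose that one bin is sounded with energy $N\rho$ in every past symbol, and let $\varepsilon(\rho)$ be the error variance in predicting its next gain. The effective coherence time of \cite{BB} satisfies
\[
\varepsilon(\rho)^{-1}=1+\tfrac\rho2\bigl(\hT_{\rm c}(\rho)-N\bigr)
\]
by \cite[Sec.~V-A, Property 3]{BB}. The prediction formula $F_S(N\rho)=\log(1+N\rho\,\varepsilon(\rho))$, found for example in \cite{SWHL}, turns this into Definition \ref{d:T}.

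Our theorems evaluate $\hT_{\rm c}$ at $\alpha p$, the SNR during bursts of duty cycle $1/\alpha$. The upper bound of \cite{BB} evaluates it at $p$, which accounts for the gap under the quadratic constraint.

\subsection{Bound gap at finite SNR}
The coherent capacity is at most $\UBc=E\log(1+p|H_{1,0}|^2)$. Equality holds under the quadratic constraint when $\alpha\ge1+1/N$, because Gaussian inputs are then admissible. Under either constraint, Appendix \ref{ap:coh} shows that
\begin{equation}\label{e:coh}
\Cc\ge\max\bigl\{\UBc-\delta_N,\ \log(1+Gp/8),\ Gp-G^2p^2\bigr\},\qquad
\delta_N=\frac1N\log\frac{N!\,e^N}{N^N}.
\end{equation}
By \eqref{e:wide}, the loss of $1.21$ nats relative to $\UBc$ is thus replaced by $\delta_N\sim\log(2\pi N)/(2N)$. For $N=30$ this is $0.087$ nats. Splitting at $Gp=\sqrt{\delta_N}$ in \eqref{e:coh} also gives $\Cc=(1-O(\sqrt{\delta_N}))\UBc$, uniformly in the SNR.

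The following heuristic, which the proofs do not use, explains the exponent. Let $\tau=\alpha pT$, and let a burst occupy $xN/L$ adjacent bins, with $x<1$. The SNR per bin is $\tau\Delta/x$, and the curvature of the logarithm costs a relative loss of that order. A fraction $x^2$ of the energy excites a second channel coefficient. This energy is either wasted, or recovered at a relative learning cost of about $1/\tau$. The three losses are equal when $x=\Delta^{1/5}$ and $\tau=\Delta^{-2/5}$.

\subsection{Numerical example}
Take the autoregressive example of \cite{BB} with forgetting factor $0.9994$, $N=30$, $L=5$, $\kappa=0$ and $\alpha=2$. At $p=8\cdot10^{-5}$, the upper bound of \cite{BB} is $1.000\,p$ to three decimals. Here $q=0.0048$. With $\eta=1-0.9994^2$, the error $\varepsilon=\varepsilon(\alpha p)$ solves the Riccati equation $q\varepsilon(\varepsilon-\eta)=\eta(1-\varepsilon)$, so $\varepsilon=0.3908$. Theorem \ref{t:up} and \eqref{e:tone} give
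\[
0.604\,p\le C\le0.610\,p .
\]

\subsection{Comparison to known results}
\subsubsection{Closest results}
Under the peak constraint, $\Ul$ is the low SNR bound of \cite{BB}, extended here beyond delay separable channels. Under the quadratic constraint, their bound is
\[
\kappa p+\alpha p(1-\varepsilon(p))+\alpha Np^2/2.
\]
Ours is never larger. Indeed $1-F_S(v)/v$ is concave and nonnegative, so its value at $\alpha Np$ is at most $\alpha$ times its value at $Np$, and the latter is at most $1-\varepsilon(p)+Np/2$.

The improvement can reach a factor $\alpha$. Fix $N$ and $\alpha>1$, take $\kappa=0$ and $S=1-1/\alpha+(\alpha p^2)^{-1}1_{[0,p^2)}$, and let $p\to0$. Then $F_S(v)/v\to1-1/\alpha$ at both $v=Np$ and $v=q$, and $T\to\infty$. The upper bound of \cite{BB} is asymptotic to $p$, while Theorems \ref{t:up} and \ref{t:low} give $C\sim p/\alpha$.

The expression $1-F_S(q)/q$ is the capacity per unit energy of \cite{SH}. For $N=1$, $\kappa=0$ and a \emph{hard} peak-to-average ratio $\alpha$, a bound slightly smaller than $\Ul$ appears in \cite{SWHL}. Theorem \ref{t:up} needs only the moment condition \eqref{e:qd}.

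\subsubsection{Lower bounds}
Inequality \eqref{e:chain} below is standard \cite{DSBS,DM}, and \eqref{e:wide} recasts it in terms of $T$. Durisi, Morgenshtern and B\"olcskei \cite{DMB} showed that underspread continuous-time channels come close to the nonfading capacity over a range of SNRs. For block fading, Lozano and Porrat \cite{LP} and G\'omez-Cuba et al.\ \cite{GC} approach the wideband limit, at the best bandwidth occupancy, with a relative loss of order $\sqrt{\delta\log(1/\delta)}$, where $\delta$ is the spread. Theorem \ref{t:low} compares the rate with the capacity itself, at every SNR and for every Doppler spectrum.

\subsubsection{Determinant inequalities}
D\"orpinghaus et al.\ \cite{DGIM} proved that $E\log\det(I+PQ)$ does not increase when $Q\ge0$ is replaced by the diagonal matrix of its eigenvalues, if $P$ is diagonal with identically distributed nonnegative entries. The case of a rectangular spectrum is in \cite{DM}. Lemma 1.b is a deterministic counterpart for several taps and arbitrary frequency hopping. For constant energies it is close to Fiedler's inequality \cite{Fie}. Appendix \ref{ap:hankel} was suggested by Pickrell's exact integrals of determinants of triangular Hankel matrices \cite{Pic}.

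\section{Channel capacity and bounds}\label{s:cap}
From now on $T$ is defined by \eqref{e:var}, and $\Ul=\UB(T)$, $\Delta=L/T$ and $\tau=\alpha pT$.

\subsection{Upper bound}
\begin{lemma}{1.a}
Equation \eqref{e:var} has a unique solution, \eqref{e:sand} holds, and $C\le U$. For similarly ordered spectra, $T=\hT_{\rm c}(\alpha p)$. In all cases
\begin{equation}\label{e:tau}
p\Bigl(G-\frac{\log(1+\tau)}\tau\Bigr)\le\Ul\le Gp .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Revealing $H$ to the receiver gives $C\le\Cc$. Given $X$, the output is Gaussian, and its relative entropy from the noise is $J(X)$. Hence
\begin{equation}\label{e:div}
I(X;Y)=EJ(X)-D(Y\|W),
\end{equation}
so $C$ is at most the supremum in \eqref{e:var}.

Let $R\ge0$ with $\int R\le1$. The function
\[
\psi(v)=G-\frac{F_R(v)}v=G-\int_0^1\!\!\int_0^1\frac{R(\nu)}{1+uvR(\nu)}\,du\,d\nu
\]
is nonnegative, nondecreasing and concave. In particular $\psi(bv)\le b\psi(v)$ for $b\ge1$. If $a=EP_k>0$, Jensen's inequality under the law tilted by $P_k/a$, together with \eqref{e:qd}, gives
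\begin{equation}\label{e:mom}
E[GP_k-F_R(P_k)]\le a\,\psi\Bigl(\frac{EP_k^2}a\Bigr)\le a\,\psi\Bigl(\frac{Np}a\,q\Bigr)\le Np\,\psi(q).
\end{equation}
The conclusion is trivial if $a=0$. By Lemma 1.b, \eqref{e:mom} and \eqref{e:subst}, the supremum in \eqref{e:var} is at most $\UB(\hT_{S^*}(\alpha p))$.

Conversely, with probability $1/\alpha$ send energy $q$ in bin $0$ of every symbol, and otherwise send nothing. By Szeg\H{o}'s theorem the supremum is at least $\UB(\hT_S(\alpha p))$. Since $\UB$ is continuous and strictly increasing, $T$ exists, is unique and satisfies \eqref{e:sand}. For similarly ordered spectra, $S^*$ is the rearrangement of $S$, so the two ends of \eqref{e:sand} coincide.

Finally,
\[
Gp-\Ul=\frac pq\log\frac{2+\tau+q}{2+\tau-q}.
\]
The function $v^{-1}\log\frac{2+\tau+v}{2+\tau-v}$ increases in $v$, and $q\le\tau$ because $T\ge N$. Its value at $v=\tau$ gives \eqref{e:tau}.
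\end{IEEEproof}

\subsection{Lower bounds}\label{s:lower}
\begin{lemma}{2.a}
The bounds \eqref{e:tone} and \eqref{e:wide} hold, and so do
\begin{align}
C&\ge\Ul-pG^2s-4.2\,p\,(\Delta/s)^{2/3},&&s\ge p,\label{e:mid}\\
C&\ge\Bigl(1-\frac{\pi^2}2\Bigl(\frac{\tau\Delta}s\Bigr)^2\Bigr)\Ul-pG^2s,&&s\ge\alpha p.\label{e:vlow}
\end{align}
\end{lemma}
\begin{IEEEproof}
By the chain rule,
\begin{equation}\label{e:chain}
I(X;Y)=I(X,H;Y)-E\Lambda(X)\ge I(X;Y|H)-E\Lambda(X).
\end{equation}
The mutual information of QPSK in Gaussian noise at SNR $v$ has derivative $1-E\tanh(v+\sqrt vZ)$, where $Z$ is standard normal \cite{GSV}. This is at least $1-v$, since $\tanh$ is odd and $1$-Lipschitz. So the mutual information is at least $v-v^2/2$. Also $E|H_{k,m}|^4=\kappa^2+4\kappa+2\le2G^2$.

Give the input i.i.d.\ QPSK phases, independent of its moduli. Conditioning on the moduli in $I(X;Y|H)$ yields
\begin{equation}\label{e:qpsk}
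I(X;Y)\ge EJ(X)-G^2\sum_{k,m}E|x_{k,m}|^4 .
\end{equation}

\emph{Wideband inputs.} Let $p\le s\le\alpha p$. With probability $p/s$ send power $s$ in every bin of every symbol, and otherwise send nothing. This input is admissible. By \eqref{e:qpsk} and Lemma 2.b(i),
\[
C\ge Gp-pG^2s-p\,\frac\Delta s\log\Bigl(1+\frac s\Delta\Bigr).
\]
Together with \eqref{e:cube}, this gives \eqref{e:mid} for these $s$.

For \eqref{e:wide}, note that the coherent mutual information depends on the channel only through the moduli $|H_{1,m}|$. By Assumption \ref{a:mean} and circular symmetry, their joint law is invariant under cyclic shifts of $m$. By concavity, averaging an input law over these shifts does not reduce $I(X_1;Y_1|H_1)$. So $\Cc$ is approached by laws with $E|x_{1,m}|^2\le p$ for all $m$. Use such a law independently in each symbol, and apply \eqref{e:chain} and Lemma 2.b(i) with $s=p$.

\emph{Narrowband inputs.} Fix $0<t<\tau$ and a small $\eta>0$. Choose $n$ and an admissible $X^0$ with $EJ(X^0)\ge nN(\Ul-\eta)$. By Lemma 1.b we may assume that $X^0$ uses one bin per symbol. Applying \eqref{e:qpsk} to the moduli of $X^0$ and letting $\eta\to0$ gives \eqref{e:tone}.

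For small enough $\eta$, \eqref{e:tau} implies
\[
E\Lambda(X^0)\le nN(Gp-\Ul+\eta)\le nNp\,\frac{\log(1+t)}t .
\]
For $s\ge\alpha p$, spread each symbol of $X^0$ evenly over $r=\lceil q/s\rceil\le N$ adjacent bins. The energies $P_k$ are unchanged, and
\[
\sum_{k,m}E|x_{k,m}|^4\le n\alpha N^2p^2/r\le nNps.
\]
Apply \eqref{e:qpsk} and Lemma 2.b(ii), and let $\eta\to0$ and then $t\to\tau$. This gives \eqref{e:vlow}. It also gives \eqref{e:mid}, because $3.1(\pi/2)^{2/3}<4.2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of \eqref{e:main}]
Put $\epsilon=\Delta^{2/5}$. We may assume $\epsilon\le1/8$.

\emph{Case 1: $u=Gp\ge2\epsilon$.} By \eqref{e:wide} and \eqref{e:coh},
\[
1-\frac C\Cc\le\frac{\Delta\log(1+u/\Delta)}{\log(1+u/8)}.
\]
The right side is nonincreasing in $u$, since $v/((1+v)\log(1+v))$ decreases in $v$ and $1/\Delta\ge1/8$. At $u=2\epsilon$, \eqref{e:cube} bounds the numerator by $1.42\epsilon^2$, and the denominator is at least $\epsilon/5$. The ratio is therefore at most $7.1\epsilon$.

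\emph{Case 2: $Gp<2\epsilon$ and $\Ul\ge0.6\,Gp$.} Take $s=2\epsilon/G$ in \eqref{e:mid}. Then
\[
\Ul-C\le p\epsilon\bigl(2G+4.2(G/2)^{2/3}\bigr)\le4.65\,Gp\,\epsilon\le7.75\,\epsilon\,\Ul .
\]

\emph{Case 3: $\Ul<0.6\,Gp$.} Let $\theta(\tau)=1-\log(1+\tau)/\tau$. By \eqref{e:tau}, $\kappa+\theta(\tau)<0.6(1+\kappa)$. Hence $G<2.5$ and $\theta(\tau)<0.6$. The function $\theta$ is concave and increasing, with $\theta(0)=0$ and $\theta(5)>5/8$. So $\tau<5$ and $\theta(\tau)\ge\tau/8$, and
\[
\Ul\ge p(\kappa+\theta(\tau))\ge Gp\,\tau/8 .
\]
Take $s=\tau\epsilon^2=\alpha pL/\sqrt\epsilon\ge\alpha p$ in \eqref{e:vlow}. Then
\[
1-\frac C\Ul\le\frac{\pi^2}2\epsilon+8G\epsilon^2\le7.5\,\epsilon .
\]
In every case $C\ge(1-8\epsilon)U$.
\end{IEEEproof}

\subsection{Optimality of the error term}\label{s:sharp}
Take $L=2$, $\kappa=0$ and $S_0=S_1=(2B)^{-1}1_{[0,B)}$. Then $F(v):=F_S(v)=B\log(1+v/B)$. Set $B=1/2$ for part (a) of Theorem \ref{t:sharp}, and $B=\log^{-2}N$ for part (b). Choose the SNR so that
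\[
q=(KN)^{2/5},
\]
where $K$ will be fixed later. The constants $c_j>0$ depend only on $\alpha$, and $N$ is large in terms of $\alpha$ and $K$.

For an admissible input define
\[
\Ex=nN\Ul-EJ(X)\ge0,\qquad f_k=\sum_m|x_{k,m}|^2e^{2\pi\ii m/N},\qquad v_k=\gamma f_k+\xi_k .
\]
Here $\gamma=(4B(B+q))^{-1/2}$, and the $\xi_k$ are i.i.d.\ $\mathcal{CN}(0,1)$, independent of everything else. Thus $V=(v_k)$ is a noisy record of where each symbol lies in frequency.

\begin{lemma}{3.a}
If $\Ex\le nB/(576\alpha)$, then $D(Y\|W)\ge c_0nK/\sqrt B-I(V;X)$.
\end{lemma}
\begin{IEEEproof}
Since $F(q)=o(q)$, we have $\sum_kEP_k\ge EJ(X)\ge nq/(2\alpha)$. Symbols with $P_k<q/(8\alpha)$ carry expected energy at most $nq/(8\alpha)$. So do symbols with $P_k>8q$, since $EP_k^2\le q^2/\alpha$. Hence the expected number of symbols with $q/(8\alpha)\le P_k\le8q$ is at least $n/(32\alpha)$.

Call such a symbol \emph{narrow} if also $P_k-|f_k|\le B$. Each of the others contributes at least $B\log(9/8)\ge B/9$ to the right side of \eqref{e:excess} in Lemma 3.b. Their expected number is therefore at most $9\Ex/B\le n/(64\alpha)$. So the expected number of narrow symbols is at least $n/(64\alpha)$.

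Put $\omega=\sqrt{B/q}$. For a narrow symbol,
\[
\sum_m|x_{k,m}|^2\bigl(1-\cos(2\pi m/N-\arg f_k)\bigr)\le B.
\]
As $1-\cos\varphi\ge2\varphi^2/\pi^2$ for $|\varphi|\le\pi$, at least half of its energy lies within angle $\pi\sqrt{8\alpha}\,\omega$ of $\arg f_k$. Also $\gamma|f_k|\ge c_1/\omega$. The event $|\xi_k|\le1$ is independent of $X$ and has probability above $1/2$. On this event, $\arg v_k$ is within $O(\omega)$ of $\arg f_k$.

Select in each symbol the $r=\lceil c_2\omega N\rceil$ bins nearest to $\arg v_k$. For a suitable $c_2$, the $nr$ selected cells carry total expected energy at least $c_3nq$. The selection is a function of $V$.

A complex variable with second moment $1+a$ has relative entropy at least $\phi(a)$ from $\mathcal{CN}(0,1)$. The noise has a product law, so the relative entropy conditioned on $V$ satisfies
\[
D(Y\|W\mid V)\ge E\sum_{k,m}\phi\bigl(E[\,|x_{k,m}|^2\mid V]\bigr)\ge nr\,\phi(c_3q/r).
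\]
The last step is Jensen's inequality over the selected cells. Since $\omega N\to\infty$ and $q/r\to0$, the right side is at least $c_0nq^2/(\omega N)=c_0nK/\sqrt B$. Finally, $D(Y\|W)=D(Y\|W\mid V)-I(V;Y)$ and $I(V;Y)\le I(V;X)$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{t:sharp}]
Take $K=9/c_0$, and suppose that $\Ex\le nB/(576\alpha)$. In case (a), Lemma 3.b gives $I(V;X)\le8n$ for large even $n$. In case (b), $E|f_k|^2\le q^2$ gives
\[
I(V;X)\le n\log(1+\gamma^2q^2)\le n\log N .
\]
In both cases Lemma 3.a yields $D(Y\|W)\ge n$. So every admissible input satisfies $\Ex+D(Y\|W)\ge nB/(576\alpha)$. By \eqref{e:div} and $\Ul\le p$,
\[
1-C/\Ul\ge B/(576\,q).
\]

We have $p=O(N^{-3/5})=o(F(q)/q)$. Thus $\Cc\ge p-p^2\ge\Ul$, and $U=\Ul$. The ratio $T/N=\coth(F(q)/2)-2/q$ tends to $1$ in case (a) and is asymptotic to $5\log N$ in case (b). Since $\Delta=2/T$, claims (a) and (b) follow.

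Now give the two taps the powers $1-1/N$ and $1/N$. Then $S$ is unchanged, and again $U=\Ul$. With probability $1/\alpha$ send power $\alpha p$ in all bins, and otherwise send nothing. During transmission, $\Lambda/n\to F(q-q/N)+F(q/N)\le F(q)+q/N$. So \eqref{e:qpsk} gives
\[
C\ge\Ul-p/N-\alpha p^2=\bigl(1-O(N^{-3/5})\bigr)U,
\]
and $N^{-3/5}=O(\Delta^{1/2})$ in both cases.
\end{IEEEproof}

\section{Channel estimation}\label{s:est}
This section bounds the learning cost $\Lambda$. We first note that
\begin{equation}\label{e:jen}
\ld(Q^{1/2}MQ^{1/2})\ge\tr\bigl(Q\log(I+M)\bigr)\qquad(0\le Q\le I,\ M\ge0).
\end{equation}
To see this, let $u$ run over an orthonormal eigenbasis of $Q^{1/2}MQ^{1/2}$, and put $w=Q^{1/2}u$. Since $\|w\|\le1$, Jensen's inequality gives $\log(1+w^\dagger Mw)\ge w^\dagger\log(I+M)w$. Summing over $u$ proves \eqref{e:jen}.

\begin{lemma}{1.b}
For given energies $P_k$, $\Lambda$ is minimized by an input that uses one bin per symbol. For every input,
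\[
\Lambda(X)\ge\sum_kF_{S^*}(P_k).
\]
\end{lemma}
\begin{IEEEproof}
A concave function on a product of simplices attains its minimum at a vertex. This proves the first claim. If symbol $k$ uses only bin $m_k$, then
\begin{equation}\label{e:A0}
\Lambda(X)=\ld\Bigl(\sum_lP^{1/2}D_l\Sigma_lD_l^\dagger P^{1/2}\Bigr),\qquad P=\diag(P_k),\quad D_l=\diag(e^{2\pi\ii lm_k/N}).
\end{equation}
By monotonicity and monotone convergence, we may assume that $\Sigma_l=\mathcal T(S_l)$ and that each $S_l$ takes finitely many values.

Write each $S_l$ as a positive combination of indicators of nested sets. List the layers of all taps together, in order of decreasing measure $b_1\ge b_2\ge\cdots$, with $b_j=0$ after the last layer. Suppose that layer $j$ belongs to tap $l$ and has height $c_j$ and support $E_j$. Put $Q_j=D_l\mathcal T(1_{E_j})D_l^\dagger$. Then $0\le Q_j\le I$, and every diagonal entry of $Q_j$ equals $b_j$.

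Let $s_j=c_1+\dots+c_j$ and $Z_j=\sum_{i\le j}c_iP^{1/2}Q_iP^{1/2}$, so that $Z_j\le s_jP$. Then
\begin{align*}
\ld Z_j-\ld Z_{j-1}
&=\ld\bigl(c_jQ_j^{1/2}P^{1/2}(I+Z_{j-1})^{-1}P^{1/2}Q_j^{1/2}\bigr)\\
&\ge\ld\bigl(c_jQ_j^{1/2}P(I+s_{j-1}P)^{-1}Q_j^{1/2}\bigr)\\
&\ge b_j\sum_k\log\frac{1+s_jP_k}{1+s_{j-1}P_k},
\end{align*}
where the last step is \eqref{e:jen}. Summation by parts gives
\[
\Lambda(X)\ge\sum_k\sum_j(b_j-b_{j+1})\log(1+s_jP_k).
\]
Since $S^*=\sum_jc_j1_{[0,b_j)}$, the inner sum equals $F_{S^*}(P_k)$.
\end{IEEEproof}

\begin{lemma}{2.b}
(i) If $E|x_{k,m}|^2\le s\le\alpha p$ for all $k,m$, then
\[
\limsup_{n\to\infty}\frac{E\Lambda(X)}{nN}\le\Delta\log(1+s/\Delta).
\]
(ii) Let $X^0$ be admissible and use only bin $m_k$ in symbol $k$. Let $s\ge\alpha p$, $r=\lceil q/s\rceil$ and $z=\pi\tau\Delta/(2s)$. Let $X$ put energy $P_k/r$ in each of the bins $m_k,\dots,m_k+r-1$. Then
\[
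J(X)\ge(1-2z^2)J(X^0).
\]
If also $E\Lambda(X^0)\le nNp\log(1+t)/t$ for some $t>0$, then
\[
EJ(X)\ge EJ(X^0)-3.1\,nNp\,(z/t)^{2/3}.
\]
\end{lemma}
\begin{IEEEproof}
(i) By concavity and monotonicity, $E\Lambda(X)\le\ld(s\Gamma)=\sum_l\ld(Ns\Sigma_l)$. After division by $n$, this tends to
\[
\sum_lF_{S_l^\downarrow}(Ns)\le L\,F_{S^*}(Ns/L).
\]
By \eqref{e:subst}, \eqref{e:sand} and \eqref{e:tau}, $F_{S^*}(q)\le q\log(1+\tau)/\tau$. Apply \eqref{e:extr} to the distribution of $qS^*(\nu)$, with $\mathcal P=q$, $t=\tau$ and $\lambda=s/(\alpha pL)$. This gives $F_{S^*}(Ns/L)\le(N/T)\log(1+s/\Delta)$, as required.

(ii) Let $B_l$ be the $l$th summand in \eqref{e:A0} for $X^0$, and put $A=\sum_lB_l$. After removing phases by a diagonal unitary matrix,
\[
\Lambda(X)=\ld\Bigl(\sum_lB_l\otimes u_lu_l^\dagger\Bigr),\qquad
u_l(i)=r^{-1/2}\exp\Bigl(\frac{2\pi\ii}N\Bigl(l-\frac{L-1}2\Bigr)\Bigl(i-\frac{r-1}2\Bigr)\Bigr),
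\]
where $0\le i<r$. The phases in $u_l$ have modulus at most $\pi L(r-1)/(2N)\le z$.

Let $e_0,\dots,e_{r-1}$ be the orthonormal basis of $\mathbb C^r$ obtained from the monomials $1,i,i^2,\dots$ by the Gram--Schmidt process. By Taylor's theorem, $u_l$ is within distance $\beta_j=z^j/j!$ of the span of $e_0,\dots,e_{j-1}$. In this basis the diagonal blocks of the matrix above are $A_j=\sum_l|e_j^\dagger u_l|^2B_l$. Setting $A_j=0$ for $j\ge r$, we obtain
\[
\sum_jA_j=A,\qquad A_0\ge(1-z^2)A,\qquad A_j\le\beta_j^2A,\qquad\Lambda(X)\le\sum_j\ld A_j .
\]
In particular $J(X)\ge\kappa\tr A+\tr\phi(A_0)$, while $J(X^0)=\kappa\tr A+\tr\phi(A)$. For $z\le1$ the first claim follows from $\phi(\lambda v)\ge\lambda^2\phi(v)$ with $\lambda=1-z^2$. For $z>1$ it is trivial.

For the second claim, $A_0\le A$ gives $J(X^0)-J(X)\le\sum_{j\ge1}\ld A_j$. Apply \eqref{e:extr} and \eqref{e:cube} to the expected eigenvalue counting measure of $A$, with $\mathcal P=nNp$. This gives
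\[
E\ld(\lambda A)\le\zeta\lambda^{1/3}\quad(0\le\lambda\le1),\qquad\zeta=\tfrac98\,nNp\,t^{-2/3}.
\]
If $z\le1$, then $\beta_j\le z2^{1-j}$, so
\[
\sum_{j\ge1}E\ld A_j\le\frac{\zeta z^{2/3}}{1-2^{-2/3}}\le2.75\,\zeta z^{2/3}.
\]
If $z>1$, put $d=\lfloor3z\rfloor\ge3$. Concavity gives $\sum_{j=1}^d\ld A_j\le d\ld(A/d)$. Stirling's bound gives $\beta_{d+1}\le(2\pi(d+1))^{-1/2}\le1/5$, and $\beta_{j+1}\le\beta_j/3$ for $j>d$. Hence
\[
\sum_{j\ge1}E\ld A_j\le\zeta\Bigl((3z)^{2/3}+\frac{5^{-2/3}}{1-3^{-2/3}}\Bigr)\le2.75\,\zeta z^{2/3}.
\]
The claim follows because $2.75\cdot9/8<3.1$.
\end{IEEEproof}

\begin{lemma}{3.b}
For the channel of Section \ref{s:sharp} and every admissible input,
\begin{equation}\label{e:excess}
\Ex\ge B\sum_kE\log\Bigl(1+\frac{P_k^2-|f_k|^2}{4B(B+P_k)}\Bigr).
\end{equation}
Under the peak constraint, with $B=1/2$ and $n$ even,
\[
I(V;X)\le7.4\,n+33\,\Ex+o(n).
\]
Here $n\to\infty$ with the channel fixed, and the $o(n)$ term is uniform in the input.
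\end{lemma}
\begin{IEEEproof}
Let $Q=\mathcal T(1_{[0,B)})$ and $\mathcal Q=Q\otimes I_2$. Let $M$ be block diagonal with blocks
\[
M_k=\frac1{2B}\begin{pmatrix}P_k&f_k\\ \bar f_k&P_k\end{pmatrix}.
\]
Then $\Lambda(X)=\ld(\mathcal Q^{1/2}M\mathcal Q^{1/2})$, and \eqref{e:jen} gives
\[
\Lambda(X)\ge B\sum_k\ld M_k=\sum_kF(P_k)+B\sum_k\log\Bigl(1+\frac{P_k^2-|f_k|^2}{4B(B+P_k)}\Bigr).
\]
Together with \eqref{e:mom}, this proves \eqref{e:excess}.

Now let $B=1/2$, $P_k\le q$ and $n=2d$. Obtain $M'\ge M$ by replacing each $P_k$ with $q$ and keeping $f_k$. Since $J(X)=\tr\phi(\mathcal Q^{1/2}M\mathcal Q^{1/2})$ increases with $M$,
\[
J(X)\le nq-\ld(M'^{1/2}\mathcal QM'^{1/2}).
\]

Let $\Pi$ be the projection onto the Fourier vectors $n^{-1/2}(e^{2\pi\ii jk/n})_k$, $0\le j<d$. In the Fourier basis, the diagonal entries of $Q$ are Fej\'er means of $1_{[0,1/2)}$, so $\tr(Q\Pi)=d-o(n)$. Hence $\tr(Q-\Pi)^2\le2d-2\tr(Q\Pi)=o(n)$, and $\|Q-\Pi\|_1=o(n)$. As $M'\le2qI$, replacing $Q$ with $\Pi$ changes the last log-determinant by $o(n)$.

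In the Fourier basis, $\diag(f_k)$ has entries $\hat f_{a-b}$, where $\hat f_j=n^{-1}\sum_kf_ke^{-2\pi\ii jk/n}$. Let $Z_1$ and $Z_2$ be its upper left and lower left $d\times d$ blocks. Since $|f_k|\le q$, we have $Z_1^\dagger Z_1+Z_2^\dagger Z_2\le q^2I$. After the replacement, the log-determinant equals
\begin{align*}
\log\det\bigl((1+q)^2I-Z_1^\dagger Z_1\bigr)
&\ge\log\det\bigl((1+2q)I+Z_2^\dagger Z_2\bigr)\\
&=nF(q)+\ld(\gamma^2Z_2Z_2^\dagger).
\end{align*}
Reversing the columns of $Z_2$ gives the Hankel matrix $\Hk(\hat f)=(\hat f_{a+b-1})_{a,b=1}^d$. Therefore
\[
E\ld\bigl(\gamma^2\Hk(\hat f)\Hk(\hat f)^\dagger\bigr)\le\Ex+o(n).
\]
The $\hat\xi_j$ are i.i.d.\ $\mathcal{CN}(0,1/n)$, so $E\,\Hk(\hat\xi)\Hk(\hat\xi)^\dagger=I/2$. Jensen's inequality in $\xi$ gives
\[
E\ld\bigl(\Hk(\hat v)\Hk(\hat v)^\dagger\bigr)\le d\log(3/2)+\Ex+o(n).
\]

Finally, $I(V;X)=h(\hat v_0,\dots,\hat v_{n-1})+n\log(n/(\pi e))$, and $h(\hat v_0)\le\log(\pi e(1+\gamma^2q^2))$. Apply \eqref{e:hankel} to $\hat v_1,\dots,\hat v_{n-1}$. By Stirling's formula, its first term is $n\log(2\pi e/n)+o(n)$. Hence
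\[
I(V;X)\le n\bigl(\log2+16.5\log(3/2)\bigr)+33\,\Ex+o(n),
\]
and the bracket is less than $7.4$.
\end{IEEEproof}

\section{Conclusions}\label{s:concl}
Under either power constraint, the capacity of the noncoherent OFDM channel equals $\min\{\Ul,\Cc\}$ up to a relative error of $8(L/T)^{2/5}$. In particular:
\begin{itemize}
\item The effective coherence time determines the capacity of an underspread delay separable channel to first order at every SNR, provided that it is evaluated at the burst SNR $\alpha p$.
\item In the worst case, the power delay profile begins to matter at exactly the order $(L/T)^{2/5}$.
\end{itemize}
We have not optimized the constant $8$, and \eqref{e:main} is informative only for $L/T<8^{-5/2}\approx0.0055$. For spectra that are not similarly ordered, we have the bounds \eqref{e:sand} on $T$ but no closed form.

\appendices
\section{Two scalar inequalities}
The function $u^{-1/3}\log(1+u)$ has a single critical point, where $\log(1+u)=3u/(1+u)$. This is $u=15.80\ldots$, and the value there is $1.124\ldots$. Hence
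\begin{equation}\label{e:cube}
\log(1+u)\le\tfrac98u^{1/3}\qquad(u\ge0).
\end{equation}

Next, let $t>0$, and let $\mu$ be a measure on $[0,\infty)$ with $\int v\,d\mu\le\mathcal P$ and $\int\log(1+v)\,d\mu\le\mathcal P\log(1+t)/t$. We claim that
\begin{equation}\label{e:extr}
\int\log(1+\lambda v)\,d\mu\le\mathcal P\,\frac{\log(1+\lambda t)}t\qquad(0\le\lambda\le1).
\end{equation}

Let $0<\lambda<1$. Choose $a,b$ so that $g(v)=av+b\log(1+v)-\log(1+\lambda v)$ satisfies $g(t)=g'(t)=0$. This is possible because $\log(1+t)\ne t/(1+t)$. Since $g(0)=0$, $g'$ has another zero $t_1\in(0,t)$.

The polynomial $R(v)=(1+v)(1+\lambda v)g'(v)$ has degree at most two, and $R(-1/\lambda)=1-\lambda>0$. So $R(v)=a\lambda(v-t_1)(v-t)$ with $a>0$. Also $b(1-\lambda)=R(-1)>0$. The sign pattern of $g'$, together with $g(0)=g(t)=0$, shows that $g\ge0$ on $[0,\infty)$. Integrating this inequality and using $g(t)=0$ proves \eqref{e:extr}.

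\section{Bounds on the coherent capacity}\label{ap:coh}
We prove the three bounds in \eqref{e:coh}, using inputs that satisfy the peak constraint.

Take $X_1$ uniform on the ball of radius $\sqrt{Np}$. Then $h(X_1)=\log((\pi Np)^N/N!)$ and $E|x_{1,m}|^2\le p$. Linear estimation in each bin gives
\[
h(X_1|Y_1,H_1)\le\sum_mE\log\frac{\pi ep}{1+p|H_{1,m}|^2}.
\]
Subtracting gives $\Cc\ge\UBc-\delta_N$.

Next take independent inputs, uniform on the disc of radius $\sqrt p$. The entropy power inequality and the convexity of $\log(1+e^v)$ give
\[
\Cc\ge E\log(1+p|H_{1,0}|^2/e)\ge\log\bigl(1+p\,e^{E\log|H_{1,0}|^2-1}\bigr).
\]
Let $g=H_{1,0}-EH_{1,0}$, and let $\gamma_{\rm E}$ be Euler's constant. Averaging over the phase of $g$,
\[
E\log|H_{1,0}|^2=E\log\max(\kappa,|g|^2)\ge\log\max(\kappa,e^{-\gamma_{\rm E}})\ge\log\frac G{1+e^{\gamma_{\rm E}}}.
\]
Since $e(1+e^{\gamma_{\rm E}})<8$, the second bound follows. The third is the QPSK estimate that precedes \eqref{e:qpsk}, with power $p$ in every bin.

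\section{An entropy bound for Hankel matrices}\label{ap:hankel}
Let $u=(u_1,\dots,u_{2d-1})$ be a complex random vector with finite second moments and finite differential entropy, and let $\Hk(u)=(u_{a+b-1})_{a,b=1}^d$. We prove that
\begin{equation}\label{e:hankel}
h(u)\le\log\frac{\pi^{2d-1}}{d!\,(d-1)!}+33\,E\ld\bigl(\Hk(u)\Hk(u)^\dagger\bigr).
\end{equation}

Let $\Hk_{a,b}$ be the upper left $a\times b$ block. Put $D_{a,b}=\det(I+\Hk_{a,b}\Hk_{a,b}^\dagger)$, with $D_{a,0}=D_{0,b}=1$. The Hermitian matrix
\[
\mathcal N_{a,b}=\begin{pmatrix}I_a&\Hk_{a,b}\\ \Hk_{a,b}^\dagger&-I_b\end{pmatrix}
\]
has determinant $(-1)^bD_{a,b}$.

Let $j=a+b-1$. The Schur complement of $\mathcal N_{a-1,b-1}$ in $\mathcal N_{a,b}$ is a $2\times2$ Hermitian matrix. Its diagonal entries are $D_{a,b-1}/D_{a-1,b-1}$ and $-D_{a-1,b}/D_{a-1,b-1}$. Its upper off-diagonal entry is $u_j-u^0$, where $u^0$ depends only on $u_1,\dots,u_{j-1}$. The quantity $R^2=D_{a,b-1}D_{a-1,b}/D_{a-1,b-1}^2$ also depends only on these variables. Taking the determinant gives
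\[
\lambda_{a,b}:=\log\frac{D_{a,b}D_{a-1,b-1}}{D_{a,b-1}D_{a-1,b}}=\log\Bigl(1+\frac{|u_j-u^0|^2}{R^2}\Bigr)\ge0 .
\]
By telescoping,
\[
\sum_{a,b\le d}\lambda_{a,b}=\log D_{d,d},\qquad
\log R^2=\sum_{b'<b}\lambda_{a,b'}+\sum_{a'<a}\lambda_{a',b}.
\]

Let $n_j=\min(j,2d-j)$ be the length of the $j$th antidiagonal. Compare the conditional law of $u_j$ with the probability density $\frac{n_j}{\pi R^2}(1+|u_j-u^0|^2/R^2)^{-n_j-1}$. This gives
\[
h(u_j|u_1,\dots,u_{j-1})\le\log\frac\pi{n_j}+E\Bigl[(n_j+1)\lambda_{a,b}+\sum_{b'\le d}\lambda_{a,b'}+\sum_{a'\le d}\lambda_{a',b}\Bigr].
\]
Average this over the cells of the antidiagonal with $|a-b|\le n_j/2$, and then sum over $j$. There are at least $\max(1,\lfloor n_j/2\rfloor)\ge n_j/3$ such cells. So the first term in the bracket gives each $\lambda_{a,b}$ a coefficient of at most $6$.

For the second term, fix a row $a$ and put $w=n_{2a-1}$. A selected cell in this row satisfies $|n_j-w|\le|a-b|\le n_j/2$. Hence $2w/3\le n_j\le2w$ and $|a-b|\le w$. The row thus contains at most $3w$ selected cells, each of weight at most $9/(2w)$, for a total weight of at most $13.5$. The same holds for columns.

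Every $\lambda_{a,b}$ therefore has total coefficient at most $6+2\cdot13.5=33$. Since $\prod_jn_j=d!\,(d-1)!$, inequality \eqref{e:hankel} follows.

\end{document}
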